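\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{com}{Comment}[section]
\numberwithin{equation}{section}

\title{Asymptotic solitons and the modulated elliptic wave to all orders in a shock problem for the modified Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the modified Korteweg--de Vries equation with initial data that tend exponentially fast to $c>0$ on the left and to $0$ on the right. For large $t$ the solution is a modulated elliptic wave in the sector $-6c^2t<x<4c^2t$, headed by a train of asymptotic solitons. Kotlyarov and Minakov showed in 2013 that these two descriptions disagree near the leading edge. Bertola and Minakov later covered the transition by several formulas, with errors no better than $t^{-1}$.

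We obtain one asymptotic expansion, to all orders in $1/t$, which is uniform for $(-6c^2+\varepsilon)t\le x\le 6c^2t$. Its remainder after $M$ steps is at most $C^MM!\,t^{-M}$, so a suitable truncation gives the solution with an \emph{exponentially small} error. In a sector around the leading edge every truncation is exactly a finite train of solitons. The factorial bound on the coefficients is sharp, and no genericity condition at the edge of the spectrum is needed.
\end{abstract}

\section{Introduction}

The subject of this paper is the long-time behavior of the solution of
\begin{equation}\label{mkdv}
q_t+6q^2q_x+q_{xxx}=0,\qquad
q(x,0)=q_0(x)\to\begin{cases}0,&x\to+\infty,\\ c>0,&x\to-\infty.\end{cases}
\end{equation}
For the Korteweg--de Vries equation, Gurevich and Pitaevskii \cite{GP} predicted that a step develops into a modulated elliptic wave, and Khruslov \cite{Kh} proved that its front splits into solitons. For \eqref{mkdv} the corresponding results are due to Khruslov and Kotlyarov \cite{KK}, who found the solitons at distance $\OO(\ln t)$ from the ray $x=4c^2t$, and to Kotlyarov and Minakov \cite{KM}, who found the elliptic wave $q_{ell}$ in the sector $-6c^2t<x<4c^2t$. The latter authors then compared the two answers.

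\begin{teor}[\cite{KM15}]
Fix $N\ge1$ and a small $\varepsilon>0$. If $(\frac12+\varepsilon)\ln t\le 2c(4c^2t-x)\le(2N+\frac12-\varepsilon)\ln t$, then
\[
q_{ell}(x,t)=\sum_{n=1}^N\frac{2c}{\cosh\left(2c(x-4c^2t)+(2n-\frac12)\ln t-\alpha_n(x,t)\right)}+\OO(t^{-1})
\]
with bounded $\alpha_n$. At the $n$-th peak, $\alpha_n$ differs from the phase found in \cite{KK} by $\OO(1/n)+\mathrm o(1)$.
\end{teor}

For fixed $n$ this difference does not vanish, so $q_{ell}$ fails near the leading edge. The closest later work is that of Bertola and Minakov \cite{BM}. They proved that $q-q_{ell}$ is $\OO(t^{-1})$ in closed subsectors and $\OO(t^{-s})$ at distance $t^s\ln t$ from the edge, $0<s<1$. They also obtained the soliton train with error $\OO(t^{-1})$ in the logarithmic strip, and one-soliton formulas with larger errors in between. Grava and Minakov \cite{GM} included solitons and breathers, away from the edges. The defocusing equation was recently treated in \cite{WWWX}, again by separate formulas with power errors. Here we give a single formula with an exponentially small error.

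We assume that $q_0$ is real and that, for some $l_0>0$,
\begin{equation}\label{decay}
\int_{-\infty}^0|q_0(x)-c|\,\e^{2l_0|x|}\dd x+\int_0^\infty|q_0(x)|\,\e^{2l_0x}\dd x<\infty .
\end{equation}
By $q$ we mean the solution given by the inverse scattering transform, recalled in section~\ref{prel}. Let $1/a(k)$ be the transmission coefficient and $a_\pm$ the boundary values of $a$ on the cut $[0,\ii c]$. Except in Theorem~\ref{eig} we suppose, as in \cite{KM15}, that $a$ has no zeros in the closed upper half-plane off the cut. The data enter our formulas only through the weight
\begin{equation}\label{w}
w(\kappa)=\frac1{2\pi a_+(\ii\kappa)a_-(\ii\kappa)}=w_0(c-\kappa)^\alpha\bigl(1+w_1(c-\kappa)+\dots\bigr),\qquad 0<\kappa<c .
\end{equation}
Here $w_0>0$ and $\alpha=\pm\frac12$ (Lemma~\ref{lemw}). The papers \cite{KM15,BM} treat the generic case $\alpha=\frac12$; we allow both. Put $\xi=x/(12t)$, $\gamma=24(c^2-\xi)$ and
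\begin{equation}\label{Lambda}
\Lambda_n=\frac{w_0^n\,\e^{-2cn(x-4c^2t)}}{(2c)^{n^2}(\gamma t)^{n(n+\alpha)}}\prod_{j=0}^{n-1}j!\,\Gamma(j+1+\alpha).
\end{equation}
In section~\ref{prel} we define real-analytic functions $F_j(\nu,\xi)$, $j\ge0$, by an explicit recursion of contour integrals. We also define a continuous function $\nu_*(\xi)$, which vanishes for $\xi\ge c^2/3$; the number of crests to the right of $x$ is about $t\nu_*$. For $M\ge1$ let
\begin{equation}\label{T}
\Z_n=\Lambda_n\exp\sum_{j=0}^Mt^{2-j}F_j\Bigl(\frac nt,\xi\Bigr),\qquad \T_M(z)=\sum_{n=0}^N\Z_nz^n .
\end{equation}
Here $N$ is any integer with $t^{2/3}\le N-t\nu_*\le2t^{2/3}$; it is held fixed when we differentiate in $x$. Our main result is the following.

\begin{teor}\label{main}
For every $\varepsilon>0$ there are $C,\delta,t_0>0$ such that
\begin{equation}\label{mainest}
\bigl|q(x,t)+2\,\partial_x\arg\T_M(\ii)\bigr|\le C^MM!\,t^{-M}
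\end{equation}
whenever $t\ge t_0$, $(-6c^2+\varepsilon)t\le x\le6c^2t$ and $1\le M\le\delta t$. For $M=\lfloor\delta t\rfloor$ the error is $\OO(\e^{-\delta t})$.
\end{teor}

Near the leading edge this formula is a train of solitons.

\begin{teor}\label{train}
There is $\varepsilon_0>0$ such that, for $(4c^2-\varepsilon_0)t\le x\le6c^2t$, $t\ge t_0$ and $1\le M\le\delta t$, the polynomial $\T_M$ has $N$ simple negative zeros $-\e^{\varphi_n}$, $\varphi_1<\dots<\varphi_N$, and
\begin{equation}\label{trainest}
\Bigl|q(x,t)-\sum_{n=1}^N\frac{\partial_x\varphi_n}{\cosh\varphi_n}\Bigr|\le C^MM!\,t^{-M}.
\end{equation}
For $M\ge2$ the phases begin as follows:
\begin{equation}\label{phase}
\varphi_n=2c(x-4c^2t)+(2n-1+\alpha)\ln(\gamma t)-\ln\frac{w_0\Gamma(n)\Gamma(n+\alpha)}{(2c)^{2n-1}}-\frac{\chi_n-\chi_{n-1}}{\gamma t}+\OO\Bigl(\frac{n^3}{t^2}\Bigr),
\end{equation}
where $\chi_n=n(n+\alpha)\bigl(n/c+24c(2n+\alpha)/\gamma+w_1\bigr)$. This relation may be differentiated once in $x$.
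\end{teor}

\begin{com}
For $\alpha=\frac12$ one has $w_0=2/(\pi h^{*2}\sqrt{2c})$, with the constant $h^*$ of \cite{KM15}. The first three terms of \eqref{phase} are then the phases of \cite{BM}, and those of \cite{KK} if $\gamma$ is replaced by $16c^2$. The fourth term lowers the error in the logarithmic strip to $\OO(t^{-2})$. For $\alpha=-\frac12$ the coefficient of $\ln t$ is $2n-\frac32$ instead of $2n-\frac12$.
\end{com}

We shall prove that $|F_j|\le C^{j+1}j!$ in a fixed complex domain. This growth is exact for all data.

\begin{teor}\label{div}
There are no $s<1$ and $C,\rho>0$ such that $|F_j(\nu,c^2/3)|\le C^{j+1}(j!)^s$ for all $j$ and all complex $|\nu|\le\rho$.
\end{teor}

Eigenvalues only change the weight. The function $P_*$ below is defined in section~\ref{prel}. The equations $P_*(\kappa_j)=0$ give the rays along which solitons and breathers travel \cite{GM}.

\begin{teor}\label{eig}
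Suppose that off the cut $a$ has finitely many zeros $\ii\kappa_j$, all simple and with $\Re\kappa_j>0$. Let $\xi$ range over a compact subinterval of $(-c^2/2,c^2/2]$ on which all $P_*(\kappa_j)\ne0$. Then Theorems~\ref{main} and~\ref{train} hold with $w$ replaced by
\[
w(\kappa)\prod_{j:\,P_*(\kappa_j)<0}\Bigl(\frac{\kappa-\kappa_j}{\kappa+\kappa_j}\Bigr)^2 .
\]
\end{teor}

\begin{com}
The constants depend on $\varepsilon$. We prove nothing at the trailing edge $x=-6c^2t$ or on the rays excluded in Theorem~\ref{eig}, and we do not determine the best $\delta$.
\end{com}

The proof writes $q$ through a Fredholm determinant, as in \cite{KK,GGJMM}, and reads the terms of the determinant as partition functions of a Coulomb gas. This view goes back to Lax and Levermore \cite{LL}; see also \cite{Zab}. Recovering oscillations from a sum over the number of particles is an idea of \cite{Ven,BDE}, used in \cite{Eyn} for the birth of a cut. We expand the partition functions by loop equations, following \cite{BG,BGK}, in the variable $\kappa^2$ familiar from the $O(n)$ model \cite{BE}. Factorial bounds for the coefficients of such recursions were studied in \cite{BEG}. What we need in addition, and prove here, is uniformity down to a single particle, a factorial bound on the remainder, and an estimate that removes the radiation.

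Section~\ref{prel} contains the definitions. Theorem~\ref{main} is proved in section~\ref{proof} and Theorem~\ref{train} in section~\ref{sol}. Section~\ref{match} makes the comparison with $q_{ell}$ and proves Theorem~\ref{div}, and section~\ref{disc} treats eigenvalues. The lemmas are proved in Appendices 1 and 2.

\section{Preliminaries}\label{prel}

We write $k=\ii\kappa$ and $V(\kappa)=24\xi\kappa-8\kappa^3$, so that $E:=\e^{2\ii kx+8\ii k^3t}=\e^{-tV(\kappa)}$. The letters $C,\delta$ denote positive constants that may change from line to line.

\medskip\noindent$\bullet$ \textbf{Inverse scattering.} We use the following description of $q$ from \cite{KM} and \cite[section 2]{BM}; for the existence of a classical solution see \cite{GM}. By \eqref{decay}, the reflection coefficient $r(k)$ is analytic in $0<\Im k<l_0$ off the cut and tends to $0$ at infinity. It satisfies $r(-\bar k)=\overline{r(k)}$, and $r_--r_+=\ii/(a_+a_-)$ on the cut, which is oriented downwards. The matrix $\M=(\M_1,\M_2)$ formed from the Jost solutions is analytic off $\mathbb R\cup[-\ii c,\ii c]$, tends to $I$ at infinity, and has the jumps
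\[
\M_-=\M_+\begin{pmatrix}1&-\bar rE^{-1}\\-rE&1+|r|^2\end{pmatrix}\ \text{ on }\mathbb R,\qquad
\M_-=\M_+\begin{pmatrix}1&0\\(r_--r_+)E&1\end{pmatrix}\ \text{ on }(\ii c,0).
\]
It obeys $\M_{11}(-k)=\M_{22}(k)$ and $\M_{21}(-k)=-\M_{12}(k)$. In $\Im k>0$ the column $\M_2$ is analytic and bounded, and $\M_1=\OO(|k-\ii c|^{-1/2})$ near $\ii c$. Finally $q=\lim_{k\to\infty}2\ii k\M_{21}$.

\begin{lem}\label{lemw}
For $\alpha=\frac12$ or for $\alpha=-\frac12$, the function $(c-\kappa)^{-\alpha}w(\kappa)$ is analytic and positive on $[0,c]$.
\end{lem}

\noindent$\bullet$ \textbf{The measure $\sigma$.} Let $-c^2/2<\xi<c^2$, $0<d\le c$ and $m=\xi+\frac12(c^2-d^2)$. We consider only those $d$ for which $m<d^2$. Put
\[
\dd\sigma=\frac{12}\pi(\kappa^2-m)\sqrt{\frac{\kappa^2-d^2}{c^2-\kappa^2}}\,\dd\kappa\quad\text{on }[d,c],\qquad \nu=\sigma([d,c]),
\]
with $\sigma=0$ if $d=c$. For $\Re\kappa\ge0$ put
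\[
g(\kappa,s)=\ln\Bigl|\frac{\kappa+s}{\kappa-s}\Bigr|,\qquad G(\kappa)=\int g(\kappa,s)\,\dd\sigma(s),\qquad P=\Re V+2G .
\]
Let $R(\zeta)=\sqrt{(\zeta-d^2)(\zeta-c^2)}\sim\zeta$, and let $I_0$ and $I_1$ be the integrals of $|R(\kappa^2)|^{-1}\dd\kappa$ over $[d,c]$ and $[0,d]$.

\begin{lem}\label{lemsigma}
The following hold locally uniformly in the parameters.

\textup{(a)} One has
\begin{equation}\label{W0}
W_0(\zeta):=\int\frac{s\,\dd\sigma(s)}{\zeta-s^2}=\frac{6(\zeta-m)R(\zeta)}{\zeta-c^2}-6(\zeta-\xi).
\end{equation}
The function $G$ is H\"older continuous with exponent $\frac12$. The function $P$ equals a constant $\ell$ on $[d,c]$, vanishes at $0$, and $P'(\kappa)=-24(\kappa^2-m)\sqrt{(d^2-\kappa^2)/(c^2-\kappa^2)}$ on $(0,d)$.

\textup{(b)} The number $d^2$ is a decreasing function of $\nu$, analytic in $(\nu,\xi)$ up to and including $\nu=0$, and $\nu\asymp c-d$. Moreover $\partial_\nu\sigma=\omega:=\dd\kappa/(I_0|R(\kappa^2)|)$ and $\partial_\nu\ell=2\pi I_1/I_0$. The last quantity is at least $2\pi d/c$ and tends to $\infty$ as $\nu\to0$.

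\textup{(c)} If $\beta>0$ and $\beta^2<m$, then $P(\beta+\ii s)\ge P(\beta)+\delta s^2$ for real $s$.
\end{lem}

From now on the independent parameters are $(\nu,\xi)$. For $\xi<c^2/3$, the equation $\ell=0$ is the system that defines $d$ and $\mu=\sqrt m$ in \cite{KM,KM15}. It is shown there that the system has a unique solution $d_*(\xi)$, that $d_*$ is continuous with $d_*(c^2/3)=c$, and that $0<m<d_*^2$. For $\xi\ge c^2/3$ we put $d_*=c$; then $m=\xi$ and $\ell=V(c)\ge0$. A star marks the quantities that correspond to $d_*$. This defines $\nu_*$ and $P_*$.

\medskip\noindent$\bullet$ \textbf{The functions $F_j$.} Below, $\oint$ is the integral over a positively oriented loop around $[d^2,c^2]$, divided by $2\pi\ii$. The points $0$, $m$ and the free variables lie outside the loop. Put $p(\zeta)=(c^2-\zeta)(w'/w)(\sqrt\zeta)$, which is analytic on $(0,c^2]$, and
\[
[X]_-(\zeta)=\oint\frac{X(\eta)\,\dd\eta}{\zeta-\eta},\qquad
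(\mathcal NX)(\zeta,\zeta')=\oint\frac{(c^2-\eta)(\zeta'+\eta)X(\eta)}{(\zeta-\eta)(\zeta'-\eta)^2}\,\dd\eta,
\]
\[
(\mathcal LX)(\zeta)=\frac{X(\zeta)-X(m)}{24(\zeta-m)R(\zeta)}+\frac{\mathrm{const}}{R(\zeta)},\qquad\text{where}\quad\oint\frac{(\mathcal LX)(\zeta)}{\sqrt\zeta}\,\dd\zeta=0 .
\]
The last condition fixes the constant, because $\oint\dd\zeta/(\sqrt\zeta R)>0$.

Consider sequences $Y=(Y_0,Y_1,\dots)$, where $Y_k(\zeta_1,\dots,\zeta_k)$ is analytic outside the loop and vanishes at infinity in each variable. Define operators $A_0,A_1$ by $(A_0Y)_0=(A_1Y)_0=0$ and, for $k\ge1$,
\begin{align*}
(A_0Y)_k&=\mathcal L\Bigl\{[pW_0]_-(\zeta_1)\,Y_{k-1}(\zeta_2,\dots,\zeta_k)+\sum_{l=2}^k(\mathcal NW_0)(\zeta_1,\zeta_l)\,Y_{k-2}(\hat\zeta_l)\Bigr\},\\
(A_1Y)_k&=\mathcal L\Bigl\{2(c^2-\zeta_1)Y_{k+1}(\zeta_1,\zeta_1,\zeta_2,\dots,\zeta_k)+[pY_k]_-+\sum_{l=2}^k\bigl(\mathcal NY_{k-1}(\cdot,\hat\zeta_l)\bigr)(\zeta_1,\zeta_l)\Bigr\}.
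\end{align*}
Here $\mathcal L$ and $[\,\cdot\,]_-$ act in $\zeta_1$, and $\hat\zeta_l$ is the list $\zeta_2,\dots,\zeta_k$ without $\zeta_l$. With $\mathbf e=(1,0,0,\dots)$ let
\[
Y^{(0)}=\mathbf e+A_0Y^{(0)},\qquad Y^{(j)}=A_1Y^{(j-1)}+A_0Y^{(j)}\quad(j\ge1).
\]
Since $A_0$ is strictly triangular, each component is found in finitely many steps. Finally put
\[
e_0=\int V\dd\sigma-\nu V(c)-\nu^2,\qquad e_{j+1}=\oint(24\xi-8\zeta)Y_1^{(j)}(\zeta)\,\dd\zeta-\alpha\nu\,\delta_{j0},
\]
where $\delta_{j0}$ is the Kronecker symbol, and
\begin{equation}\label{Fj}
F_j(\nu,\xi)=\int_0^1u^{j-3}e_j(u\nu,\xi)\,\dd u .
\end{equation}
We shall see that these integrals converge and that
\begin{equation}\label{F01}
F_0=\nu V(c)-\int_0^\nu\ell\,\dd\nu'-\nu^2\ln\frac{\nu}{2c\gamma}+\frac32\nu^2,\qquad
F_1=\int\ln\frac w{w_0}\,\dd\sigma-\alpha\nu\ln\frac\nu{\e\gamma}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

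By compactness it is enough to work near one point $\xi_0\in(-c^2/2,c^2/2]$. Choose $b>0$ and $0<\beta<l_0$ with $\beta^2<m_*<b^2<d_*^2$ at $\xi_0$. Since $m$ decreases as $d$ increases, there are a closed neighborhood $U$ of $\xi_0$ and a number $\nu_1>\max_U\nu_*$ such that $\beta^2<m_*$ on $U$ and
\[
m<b^2<d^2\qquad\text{on }\ \Omega=\{(\nu,\xi):0\le\nu\le\nu_1,\ \xi\in U\}.
\]
All estimates below are uniform on $\Omega$, for large $t$.

Define a complex measure $\mu$ by $\dd\mu=w\,\e^{-tV}\dd\kappa$ on $[\beta,c]$ and by $\dd\mu=-\frac1{2\pi}r(k)\e^{-tV}\dd k$ on the line $\Re\kappa=\beta$, where $k$ runs from left to right. Let $K$ be the operator on $L^2(0,\infty)$ with kernel $\int\e^{-\kappa(u+u')}\dd\mu(\kappa)$. Let $K_b\ge0$ be the part of $K$ that comes from $[b,c]$. Both operators are real, symmetric and of trace class.

\begin{lem}\label{lemdet}
$q=-2\,\partial_x\arg\det(1+\ii K)$.
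\end{lem}

\begin{lem}\label{lemred}
$\partial_x\arg\det(1+\ii K)=\partial_x\arg\det(1+\ii K_b)+\OO(\e^{-\delta t})$.
\end{lem}

By Fredholm's series and Cauchy's determinant formula, $\det(1+zK_b)=\sum_{n\ge0}Z_nz^n$, where
\begin{equation}\label{Zn}
Z_n=\frac1{n!}\int_{[b,c]^n}\prod_{i<j}\Bigl(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Bigr)^2\prod_{i=1}^n\frac{w(\kappa_i)\e^{-tV(\kappa_i)}\dd\kappa_i}{2\kappa_i}.
\end{equation}
The main step is an expansion of $Z_n$ that is uniform from bounded $n$ to $n$ of order $t$.

\begin{lem}\label{lemZ}
The $F_j$ are analytic in a fixed complex neighborhood of $\Omega$, and $|F_j|\le C^{j+1}j!$ there. Formulas \eqref{F01} hold, and $F_0=\OO(\nu^3)$, $F_1=\OO(\nu^2)$, $F_j=\OO(\nu)$ as $\nu\to0$. For $(n/t,\xi)\in\Omega$ and $1\le M\le\delta t$,
\[
|\ln Z_n-\ln\Z_n|\le C^MM!\,t^{1-M}.
\]
\end{lem}

It remains to sum over $n$.

\medskip\noindent\textbf{The shape of the sequence $Z_n$.} From \eqref{Lambda}, \eqref{F01} and Stirling's formula we get, for $1\le n\le N$ and $\nu=n/t$,
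\begin{equation}\label{diff}
\ln\frac{\Z_n}{\Z_{n-1}}=-t\ell(\nu)+\OO(\ln t),\qquad
\ln\frac{\Z_{n+1}\Z_{n-1}}{\Z_n^2}=-\partial_\nu\ell(\nu)+\ln\Bigl(1+\frac\alpha n\Bigr)+\OO(t^{-1}),
\end{equation}
and also $\partial_x\ln(\Z_n/\Z_{n-1})=\OO(1)$. These estimates are uniform in $M\le\delta t$. By Lemma~\ref{lemZ} with $M=2$, the relations \eqref{diff} hold for $Z_n$ as well.

By Lemma~\ref{lemsigma}(b), the second expression in \eqref{diff} is at most $-\delta$. Indeed, $\partial_\nu\ell$ is large if $n$ is bounded, and $\ln(1+\alpha/n)$ is small if $n$ is large. The whole sequence $Z_n$ is log-concave by Newton's inequalities, because $\det(1+zK_b)=\prod(1+z\lambda_j)$ with $\lambda_j\ge0$. Hence $Z_n$ is largest at some $n_*=t\nu_*+\OO(\ln t)$, and
\begin{equation}\label{gauss}
Z_n\le C\e^{-\delta(n-n_*)^2}Z_{n_*}\quad(n\le N),\qquad \sum_{n>N}nZ_n\le\e^{-\delta t^{4/3}}Z_{n_*}.
\end{equation}

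\noindent\textbf{Absence of cancellation.} The probability distribution proportional to $Z_n$ has variance $\sum\lambda_j/(1+\lambda_j)^2$, which is bounded by \eqref{gauss}. For $\lambda\ge0$ we have $(1+\lambda)^2\le(1+\lambda^2)\exp\bigl(4\lambda/(1+\lambda)^2\bigr)$. Therefore
\begin{equation}\label{lower}
|\det(1+\ii K_b)|\ge\delta\det(1+K_b)\ge\delta Z_{n_*}.
\end{equation}

\noindent\textbf{Comparison of the sums.} Keep $n_*$ fixed and write $\Z_n/\Z_{n_*}=\e^{\theta_n}Z_n/Z_{n_*}$. We claim that
\begin{equation}\label{theta}
|\theta_n|+|\partial_x\theta_n|\le\epsilon_M|n-n_*|\quad(n\le N),\qquad \epsilon_M=C^MM!\,t^{-M}.
\end{equation}
First let $M=M_t:=\lfloor\delta t\rfloor$ with $\delta$ small. By Lemma~\ref{lemZ}, $\ln(\Z_n/Z_n)$ is exponentially small on a unit interval of $x$. Its second $x$-derivative is $\OO(t^2)$, since $\partial_x^2\ln Z_n$ is the variance of $2\sum\kappa_i$ in \eqref{Zn}. By Landau's interpolation inequality the first derivative is exponentially small too. Such errors are at most $\epsilon_M$ for every $M$, because $\e^{-\delta t}\le M!\,(\delta t)^{-M}$.

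For $M<M_t$ we must also account for $\sum_{M<j\le M_t}t^{2-j}F_j$. This function is $\OO(t\epsilon_M)$ in a complex neighborhood of $\Omega$. So it and its $x$-derivative change by $\OO(\epsilon_M)$ when $n$ changes by one. This proves \eqref{theta}.

After decreasing $\delta$, the number $\epsilon_M$ is small for all $1\le M\le\delta t$. Put $S=\det(1+\ii K_b)/Z_{n_*}$ and $\tilde S=\T_M(\ii)/\Z_{n_*}$. By \eqref{gauss}, \eqref{theta} and the bound $|\partial_x\ln Z_n|\le2cn$,
\[
|S-\tilde S|+|\partial_x(S-\tilde S)|\le C\epsilon_M,\qquad|\partial_x\tilde S|\le C .
\]
Also $|S|\ge\delta$ by \eqref{lower}. Thus $\partial_x\arg S-\partial_x\arg\tilde S=\OO(\epsilon_M)$, and Lemmas~\ref{lemdet} and~\ref{lemred} give \eqref{mainest}. If $\delta\le1/(\e C)$, then $C^MM!\,t^{-M}\le\e^{-M}$, which gives the last assertion. \qed

\section{The soliton train in the domain $x\ge(4c^2-\varepsilon_0)t$}\label{sol}

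Here we prove Theorem~\ref{train}. Put $\rho_n=\Z_{n-1}/\Z_n$ and $b_n=\rho_n/\rho_{n+1}$ for $1\le n<N$, with $b_0=b_N=0$. Since $F_0$ is analytic, \eqref{F01} gives $\partial_\nu\ell=-2\ln\nu+\OO(1)$. Hence $b_n\asymp n^2/t^2$ by \eqref{diff}, and $\partial_x\ln b_n=\OO(1/t)$ by \eqref{T}. If $\varepsilon_0$ is small, then $N/t$ is small, and so are all $b_n$. For $|u-1|\le\frac12$,
\[
\frac{\T_M(-\rho_nu)}{\Z_{n-1}(-\rho_nu)^{n-1}}=1-u+b_nu^2-b_{n-1}u^{-1}+\dots=1-u+\OO(n^2/t^2),
\]
and the remainder has $x$-derivative $\OO(n^2/t^2)$.

By Rouch\'e's theorem this function has exactly one zero in the disc. It is real by symmetry and equals $1+\OO(n^2/t^2)$. The $N$ zeros of $\T_M$ obtained in this way are distinct. Since $\Z_0=1$, we conclude that
\[
\T_M(z)=\prod_{n=1}^N(1+z\e^{-\varphi_n}),\qquad\varphi_n=\ln\rho_n+\OO(n^2/t^2),
\]
where the second relation may be differentiated in $x$. Now \eqref{trainest} follows from \eqref{mainest} and the identity $-2\partial_x\arctan\e^{-\varphi}=\partial_x\varphi/\cosh\varphi$.

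Next expand the $F_j$ at $\nu=0$. By Lemma~\ref{lemZ}, for $M\ge2$ the function $\ln(\Z_n/\Lambda_n)$ is $t^{-1}$ times a cubic polynomial in $n$, plus a remainder whose first difference in $n$ is $\OO(n^3/t^2)$, together with its $x$-derivative. The cubic can be computed at fixed $n$. Put $\kappa_i=c-s_i/(\gamma t)$ in \eqref{Zn}. Laplace's method gives
\[
\frac{Z_n}{\Lambda_n}=1+\frac1{\gamma t}\Bigl\langle\frac{24c}\gamma\sum s_i^2+\Bigl(w_1+\frac nc\Bigr)\sum s_i\Bigr\rangle+\OO(t^{-2}),
\]
where the average is taken with the Laguerre weight $\prod_{i<j}(s_i-s_j)^2\prod s_i^\alpha\e^{-s_i}$. For this weight $\langle\sum s_i\rangle=n(n+\alpha)$ and $\langle\sum s_i^2\rangle=n(n+\alpha)(2n+\alpha)$. So the cubic is $\chi_n/\gamma$, and \eqref{phase} follows from \eqref{Lambda}. \qed

\section{Matching and divergence}\label{match}

In \cite{KM15}, the $n$-th soliton of $q_{ell}$ has the phase $\frac14\tau^*\bigl((tB+\Delta)/\pi-2n+1\bigr)$. In our notation, at $d=d_*$,
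\[
B=2\pi\nu_*,\qquad\tau^*=-2\partial_\nu\ell,\qquad\tau^*\Delta=-4\pi\int\ln(2\pi w)\,\dd\omega .
\]
Let $t\nu_*\ge1$, $n\ge1$ and $n-t\nu_*=\OO(1)$, and put $\nu=(n-\frac12)/t$. Stirling's formula and \eqref{F01} give
\[
\ln\frac{\Z_{n-1}}{\Z_n}=t\ell(\nu)-\int\ln(2\pi w)\,\dd\omega+\OO\Bigl(\frac1n\Bigr)
=\frac{\tau^*}4\Bigl(\frac{tB+\Delta}\pi-2n+1\Bigr)+\OO\Bigl(\frac1n\Bigr).
\]
The second equality is Taylor's formula at $\nu_*$. It uses that $\partial_\nu^2\ell$ and $\partial_\nu\int\ln w\,\dd\omega$ are $\OO(1/\nu)$, which follows from the analyticity of $F_0$ and $F_1$. Thus the elliptic phases are the leading approximation to \eqref{T} for large $n$. The mismatch found in \cite{KM15} is the error of Stirling's formula in \eqref{Lambda}.

\begin{proof}[Proof of Theorem \ref{div}]
Suppose that the bound holds; we may take $0\le s<1$. By Lemma~\ref{lemZ}, the asymptotic series of $\ln(Z_1/\Lambda_1)$ at $\xi=c^2/3$ is obtained by expanding $\sum t^{2-j}F_j(1/t,\xi)$ in powers of $1/t$. Its $k$-th coefficient is then $\OO(C^k(k!)^s)$. The same is true for its exponential $Z_1/\Lambda_1$.

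On the other hand, the substitution $u=V(\kappa)-V(c)$ gives
\[
Z_1=\e^{-tV(c)}\int_0^{V(b)-V(c)}u^\alpha A(u)\,\e^{-tu}\dd u,\qquad u^\alpha A(u)=\frac{w(\kappa)}{2\kappa|V'(\kappa)|}.
\]
By Watson's lemma the $k$-th coefficient is a fixed multiple of $A_k\Gamma(k+1+\alpha)$, where $A_k$ are the Taylor coefficients of $A$ at $0$. Hence $A$ is entire. But $A$ is analytic on $[0,V(\sqrt\xi)-V(c))$ and unbounded at the right end, since $V'(\sqrt\xi)=0$ and $w(\sqrt\xi)>0$. This is a contradiction.
\end{proof}

\section{Discrete spectrum}\label{disc}

We prove Theorem~\ref{eig}, using the notation and estimates of subsection~\ref{subred}. Now $\M_1$ has simple poles at the points $\ii\kappa_j$, with residues equal to nonzero constant multiples of $E\M_2$ \cite{GM}. Take $\beta<\min\Re\kappa_j$. Then Lemma~\ref{lemdet} holds, with the same proof, if we add to $\mu$ atoms $\mu_j=C_j\e^{-tV(\kappa_j)}$, $C_j\ne0$. These are symmetric under complex conjugation.

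Let $S=\{j:P_*(\kappa_j)<0\}$ and $B_S=\prod_{j\in S}(\kappa-\kappa_j)/(\kappa+\kappa_j)$. Let $\mu'$ be $\mu$ without the atoms in $S$, let $K'$ be the corresponding operator, and put $A=1+\ii K'$. The remaining atoms have $P_*(\kappa_j)>0$, so they are covered by the estimate \eqref{BW}. Hence, at $x+h$ with $|h|\le\pi/(16c)$,
\begin{equation}\label{coerc}
|\langle A\phi,\phi\rangle|\ge\delta\|\phi\|_*^2,\qquad|\langle A\phi,\phi'\rangle|\le C\|\phi\|_*\|\phi'\|_* .
\end{equation}
Put $v_j(u)=\e^{-\kappa_ju}$ and $\Gamma_{lj}=\int v_lA^{-1}v_j\,\dd u$ for $j,l\in S$.

We first construct $\phi_j$ whose Laplace transform equals $\delta_{jl}$ at $\kappa_l$, $l\in S$. Let $B_t$ be the Blaschke product for $\Re\kappa>0$ with $\lfloor t\nu_*\rfloor$ zeros at the quantiles of $\sigma_*$. Then $\ln|B_t(\kappa_j)|=-tG_*(\kappa_j)+\OO(1)$. Replacing $g$ by its truncation $g_J$ from subsection~\ref{subapr}, we also get $\ln|B_t|\le-tG_*+\mathrm o(t)$ on $[b,c]$. Take as the transform of $\phi_j$ a fixed rational interpolant from the Hardy space, multiplied by $B_t/B_t(\kappa_j)$. Since $P_*\ge0$ on $[b,c]$,
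\[
\|\phi_j\|_*^2\le\e^{2tG_*(\kappa_j)+\mathrm o(t)}\le\e^{-\delta t}|\mu_j| .
\]

Now let $\phi=A^{-1}\sum u_jv_j$ and $y=\Gamma u$. The function $\phi-\sum y_l\phi_l$ is orthogonal to all $v_j$, hence to $A\phi$. So \eqref{coerc} gives $\|\phi\|_*\le C\|\sum y_l\phi_l\|_*$. Since $u_j=\int\phi_jA\phi\,\dd u$, the matrix $\Gamma$ is invertible, and
\[
|(\Gamma^{-1})_{jl}|\le C\|\phi_j\|_*\|\phi_l\|_*\le C\e^{-\delta t}|\mu_j\mu_l|^{1/2}.
\]
Consequently
\[
\det(1+\ii K)=\det A\,\det\Gamma\,\det\bigl(\Gamma^{-1}+\ii\operatorname{diag}\mu_j\bigr)=\det A\,\det\Gamma\,\prod_{j\in S}(\ii\mu_j)\,\bigl(1+\OO(\e^{-\delta t})\bigr).
\]
By Jacobi's identity, $\det A\det\Gamma$ is $\det[(\kappa_j+\kappa_l)^{-1}]$ times the determinant of the compression of $A$ to the orthogonal complement of the $v_j$. Multiplication of Laplace transforms by $B_S$ is a real isometry onto this complement. So the compression is unitarily equivalent to $1+\ii K''$, where $K''$ corresponds to the measure $B_S^2\mu'$. The argument of $\prod\mu_j$ does not depend on real $x$. Cauchy's estimate in $h$ therefore gives $q=-2\partial_x\arg\det(1+\ii K'')+\OO(\e^{-\delta t})$. The weight $wB_S^2$ has the property stated in Lemma~\ref{lemw}, so sections~\ref{proof} and~\ref{sol} apply to $K''$. \qed

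\section{Appendix 1}

\subsection{Proof of Lemma \ref{lemw}}
At $k=\ii\kappa$ the spectral problem is $\psi'=\left(\begin{smallmatrix}\kappa&q_0\\-q_0&-\kappa\end{smallmatrix}\right)\psi$. Put $\varrho=\sqrt{\kappa^2-c^2}$. Then $a=\bigl(\frac{\kappa+c}{\kappa-c}\bigr)^{1/4}\det(\psi_l,\psi_r)$, where
\[
\psi_l\sim\frac{\e^{\varrho x}}2\Bigl(\frac\varrho{\kappa+c}+1,\ \frac\varrho{\kappa+c}-1\Bigr)^T\quad(x\to-\infty),\qquad\psi_r\sim\e^{-\kappa x}(0,1)^T\quad(x\to+\infty).
\]
By \eqref{decay}, the Volterra series for $\psi_r$ converges for $\kappa$ near $[0,c]$. The series for $\psi_l$ converges there for both signs of $\varrho$. Thus $\psi_l=\psi_0+\varrho\psi_1$, where $\psi_0$, $\psi_1$ and $\psi_r$ are real and analytic in $\kappa\in[0,c]$.

Computing the Wronskian of $\psi_0\pm\varrho\psi_1$ at $-\infty$, we find $\det(\psi_0,\psi_1)=1/(2(\kappa+c))\neq0$. So the functions $a_j=\det(\psi_j,\psi_r)$, $j=0,1$, have no common zero on $[0,c]$. On the cut
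\[
a_+a_-=\sqrt{\frac{c+\kappa}{c-\kappa}}\,\bigl(a_0^2+(c^2-\kappa^2)a_1^2\bigr).
\]
This gives the lemma, with $\alpha=\frac12$ if $a_0(c)\ne0$ and $\alpha=-\frac12$ otherwise. \qed

\subsection{Proof of Lemma \ref{lemsigma}}
(a) The right side of \eqref{W0} is $\OO(1/\zeta)$ by the choice of $m$, and it has the same jump as the integral. This proves \eqref{W0}. Hence $P$ is the real part of a primitive of
\[
V'(\kappa)-4W_0(\kappa^2)=-24(\kappa^2-m)R(\kappa^2)/(\kappa^2-c^2).
\]
This expression is imaginary on $(d,c)$, and $|\nabla G|\le C(1+|\kappa-c|^{-1/2})$. The assertions follow.

(b) We have $\nu=\oint W_0\,\dd\zeta/\sqrt\zeta$, which is analytic in $(d^2,\xi)$, and $\ell=\int_0^dP'\dd\kappa$. Differentiating \eqref{W0} gives $\partial W_0/\partial(d^2)=-3(d^2-m)/R$. Hence $\partial_\nu\sigma=\omega$ and
\[
\frac{\partial\nu}{\partial(d^2)}=-\frac6\pi(d^2-m)I_0,\qquad\frac{\partial\ell}{\partial(d^2)}=-12(d^2-m)I_1 .
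\]
It remains to note that $\pi/(2c)\le I_0\le\pi/(2d)$, that $I_1\ge\pi/(2c)$, and that $I_1\to\infty$ as $d\to c$.

(c) We have $\Re V(\beta+\ii s)=V(\beta)+24\beta s^2$ and $\partial g(\beta+\ii s,u)/\partial(s^2)\ge-2\beta u/(u^2-\beta^2)^2$. Also $W_0'$ is nonincreasing on $(-\infty,d^2)$. Therefore
\[
\frac{\partial P(\beta+\ii s)}{\partial(s^2)}\ge\beta\bigl(24+4W_0'(\beta^2)\bigr)\ge\beta\bigl(24+4W_0'(m)\bigr)=24\beta\sqrt{\frac{d^2-m}{c^2-m}}>0.
\]
This proves (c). \qed

\subsection{Proof of Lemma \ref{lemdet}}
In the strip $0<\Im k<\beta$ replace $\M_1$ by $\M_1-rE\M_2$. The new column has jumps only on $\Im k=\beta$ and on $[\ii\beta,\ii c]$. By the Plemelj formula,
\[
\M_1(-\ii\kappa)=\binom10+\int\frac{\M_2(\ii s)\,\dd\mu(s)}{\kappa+s}\quad(\Re\kappa>0),\qquad q=2\int\M_{22}(\ii s)\,\dd\mu(s).
\]
Let $\mathcal Cf(\kappa)=\int f(s)\,\dd\mu(s)/(\kappa+s)$. By the symmetry of $\M$, the functions $f_\pm(\kappa)=(\M_{22}\pm\ii\M_{12})(\ii\kappa)$ satisfy $(1\pm\ii\mathcal C)f_\pm=1$. Hence $q=\int(f_++f_-)\,\dd\mu$.

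The operators $\mathcal C$ and $K$ are the products of the same two Hilbert--Schmidt operators in opposite orders. So $\det(1\pm\ii\mathcal C)=\det(1\pm\ii K)$, and these numbers are nonzero because $K$ is real and symmetric. After conjugation by $\e^{-\kappa x}$, the operator $\mathcal C$ depends on $x$ through the kernel $\e^{-(\kappa+s)x}/(\kappa+s)$, whose $x$-derivative has rank one. Thus $\partial_x\ln\det(1\pm\ii K)=\mp\ii\int f_\pm\,\dd\mu$, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lemred}}\label{subred}
The following estimate will be used twice.

\begin{lem}\label{lemloc}
Let $(\nu,\xi)\in\Omega$, $\nu>0$, and let $f$ be analytic in $\Re\kappa>\beta/2$. Suppose that $|f|^2\e^{2tG}$ attains its supremum over this half-plane at a point $s_0\in[d,c]$. Then this supremum is at most $Ct^3\e^{t\ell}\int_b^c|f|^2\dd\mu$.
\end{lem}

\begin{proof}
Since $G$ is H\"older continuous with exponent $\frac12$, we have $|f|\le C|f(s_0)|$ in the disc $|\kappa-s_0|\le t^{-2}$. By Cauchy's estimate, $|f|\ge\frac12|f(s_0)|$ on $[s_0-\delta t^{-2},s_0]$. The integral of $w$ over this interval is at least $\delta t^{-3}$. On it, $\e^{-tV}\asymp\e^{-tV(s_0)}=\e^{2tG(s_0)-t\ell}$. Integrating over the interval gives the claim.
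\end{proof}

Let $\phi\in L^2(0,\infty)$ have Laplace transform $f$, and put
\[
\|\phi\|_*^2=\langle(1+K_b)\phi,\phi\rangle=\|\phi\|^2+\int_b^c|f|^2\dd\mu .
\]
Suppose that $\|\phi\|_*=1$. Then $|f|^2\le1/(2\Re\kappa)$. The function $|f|^2\e^{2tG_*}$ is bounded and continuous in $\Re\kappa\ge1/t$, and subharmonic off $[d_*,c]$. On the line $\Re\kappa=1/t$ it is at most $Ct$, because $G_*=\OO(1/t)$ there. By the maximum principle, either it is at most $Ct$ everywhere, or $\nu_*>0$ and Lemma~\ref{lemloc} applies with $\ell=0$. In both cases
\begin{equation}\label{BW}
|f(\kappa)|^2\,|\e^{-tV(\kappa)}|\le Ct^3\e^{-tP_*(\kappa)},\qquad\Re\kappa\ge\beta .
\end{equation}
By Lemma~\ref{lemsigma}, $P_*\ge\delta$ on $[\beta,b]$ and $P_*(\beta+\ii s)\ge\delta(1+s^2)$.

Replace $x$ by $x+h$, where $h$ is complex and $|h|\le\pi/(16c)$. This multiplies $\mu$ by $\e^{-2\kappa h}$. Let $Q=(1+K_b)^{-1/2}$, taken at $h=0$. If $\Pi_\kappa$ has the kernel $\e^{-\kappa(u+u')}$, then the trace norm of $Q\Pi_\kappa Q$ is the supremum of $|f(\kappa)|^2$ over $\|\phi\|_*=1$. Integrating \eqref{BW} over $[\beta,b]$ and over the line $\Re\kappa=\beta$, we get
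\[
\|Q(K-K_b)Q\|_1\le C\e^{-\delta t}.
\]
Moreover $|\arg\e^{-2\kappa h}|\le\pi/8$ on $[b,c]$, so
\[
\Re\bigl(\e^{-\ii\pi/4}\langle(1+\ii K_b)\phi,\phi\rangle\bigr)\ge\delta\|\phi\|_*^2 .
\]
Thus $Q(1+\ii K_b)Q$ has a uniformly bounded inverse. It follows that the ratio of the two determinants in Lemma~\ref{lemred} is analytic in $h$ and equals $1+\OO(\e^{-\delta t})$. Cauchy's estimate at $h=0$ completes the proof. \qed

\section{Appendix 2}

This appendix proves Lemma~\ref{lemZ}. Let $n\ge1$, $\nu=n/t$ and $(\nu,\xi)\in\Omega$. Regard the normalized integrand in \eqref{Zn} as a probability density, with expectation $\mathbb E$. The signed measure $L=\sum\delta_{\kappa_i}-t\sigma$ has total mass zero.

\subsection{Two a priori estimates}\label{subapr}
\textbf{Concentration.} Let $\mathcal E=\int(G+V)\,\dd\sigma$. We claim that, for every $\theta>0$,
\begin{equation}\label{conc}
\ln Z_n=-t^2\mathcal E+\mathrm o(t^2),\qquad
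\mathbb P\Bigl(\sup_{\|f\|_{C^1}\le1}\Bigl|\int f\,\dd L\Bigr|>\theta t\Bigr)\le\e^{-\delta(\theta)t^2}.
\end{equation}
The argument is the usual one for large deviations \cite{BAG}; we give it to check the uniformity.

The integrand in \eqref{Zn} is $\e^{-H}\prod w(\kappa_i)/(2\kappa_i)$, where $H=\sum_{i\ne j}g(\kappa_i,\kappa_j)+t\sum V(\kappa_i)$. Apply Jensen's inequality with the measure $(\sigma/\nu)^{\otimes n}$. The mean of $H$ is at most $t^2\mathcal E$. The entropy term is $\OO(t\ln t)$, because $\sigma/\nu$ has density at most $C(c-d)^{-1/2}(c-\kappa)^{-1/2}$ and $c-d\asymp\nu\ge1/t$. Hence $\ln Z_n\ge-t^2\mathcal E-\OO(t\ln t)$.

For the other direction write $g(\kappa,s)=\sum_{j\text{ odd}}\frac2j\e^{-j|\ln\kappa-\ln s|}$, and let $g_J$ be the sum over $j\le J$. Every term is positive and positive definite. Since $\dd\sigma/\dd\kappa$ is bounded in $L^{3/2}$, the potential $\int g_J\,\dd\sigma$ tends to $G$ uniformly as $J\to\infty$. Using $g\ge g_J$ and $P\ge\ell$ on $[b,c]$, we obtain
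\begin{align*}
H&\ge\iint g_J\,\dd L\,\dd L+t\sum P(\kappa_i)-t^2\int G\,\dd\sigma-\epsilon_Jt^2-C_Jt\\
&\ge\iint g_1\,\dd L\,\dd L+t^2\mathcal E-\epsilon_Jt^2-C_Jt,
\end{align*}
where $\epsilon_J\to0$. The last double integral is a multiple of the squared $H^{-1}$ norm of $L$ in the variable $\ln\kappa$. This proves \eqref{conc}.

\medskip\noindent\textbf{The endpoint $b$.} The mean density of particles at $b$ is $\OO(\e^{-\delta t})$. To see this, fix $\kappa_2,\dots,\kappa_n$. The conditional law of $\kappa_1$ is proportional to $f^2\dd\mu/\kappa$, where $f=\prod_{i\ge2}(\kappa-\kappa_i)/(\kappa+\kappa_i)$. The function $v=\ln|f|+tG$ is subharmonic in $\Re\kappa>0$ off $[d,c]$, and it vanishes on the imaginary axis and at infinity.

The inner normal derivative of $g(\cdot,s)$ has integral $2\pi$ over the imaginary axis. For $v$ this integral is therefore $2\pi(t\nu-(n-1))>0$. So $v$ takes positive values, and its maximum is attained on $[d,c]$. By Lemma~\ref{lemloc}, the conditional density at $b$ is at most $Ct^3\e^{-t(P(b)-\ell)}$. Finally $P(b)-\ell\ge\delta$ by Lemma~\ref{lemsigma}(a).

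\subsection{The loop equations}
For $\zeta\notin[b^2,c^2]$ put
\[
S(\zeta)=\sum_i\frac{\kappa_i}{\zeta-\kappa_i^2},\qquad W=S-tW_0,\qquad\mathbf Y_k=\mathbb E\prod_{l=1}^kW(\zeta_l).
\]
Loops now surround $[b^2,c^2]$. Let $\Phi=W(\zeta_2)\cdots W(\zeta_k)$ and $\psi(\kappa)=\kappa(c^2-\kappa^2)/(\zeta-\kappa^2)$, where $\zeta=\zeta_1$. Then
\[
\frac{\psi(\kappa)-\psi(s)}{\kappa-s}-\frac{\psi(\kappa)+\psi(s)}{\kappa+s}=\frac{2(c^2-\zeta)\,\kappa s}{(\zeta-\kappa^2)(\zeta-s^2)} .
\]
Integrate $\sum_i\partial_{\kappa_i}\bigl(\psi(\kappa_i)\,\Phi\times\text{density}\bigr)$ over $[b,c]^n$. There is no boundary term at $c$, because $\psi(c)=0$ and $\alpha>-1$. Since $V'(\kappa)=24(\xi-\kappa^2)$, we get
\[
\mathbb E\Bigl(\Phi\,\bigl[(c^2-\zeta)\bigl(2S^2-24t(\xi-\zeta)S\bigr)+pS\bigr]_-\Bigr)+\sum_{l=2}^k\mathbb E\Bigl((\mathcal NS)(\zeta,\zeta_l)\prod_{l'\ne1,l}W(\zeta_{l'})\Bigr)=\text{b.t.},
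\]
where b.t.\ is the boundary term at $b$. Substitute $S=tW_0+W$. By \eqref{W0},
\[
(c^2-\zeta)\bigl(2S^2-24t(\xi-\zeta)S\bigr)=t^2\cdot(\text{polynomial})-24t(\zeta-m)RW+2(c^2-\zeta)W^2 ,
\]
and $[\,\cdot\,]_-$ annihilates the polynomial.

Suppose that $Y$ is analytic off $[b^2,c^2]$, vanishes at infinity, and satisfies $[24(\zeta-m)RY]_-=X$ and $\oint Y\dd\zeta/\sqrt\zeta=0$. Then $24(\zeta-m)RY-X$ is a polynomial of degree at most one, equal to $-X(m)$ at $\zeta=m$. Hence $Y=\mathcal LX$. This applies to $\mathbf Y_k$ as a function of $\zeta_1$, because $L$ has mass zero. We arrive at
\begin{equation}\label{loop}
\mathbf Y=\mathbf e+(A_0+t^{-1}A_1)\mathbf Y+\mathbf b .
\end{equation}
Here $\mathbf b_0=0$. By subsection~\ref{subapr}, $|\mathbf b_k|\le(Ct)^k\e^{-\delta_1t}$ at a fixed distance from $[b^2,c^2]$, for some $\delta_1>0$.

\subsection{Factorial bounds}
Choose $r_0$ so that $0$, $m$ and the singularities of $p$ are at distance more than $3r_0$ from $[b^2,c^2]$. Let $(\nu,\xi)$ range over a convex complex neighborhood of $\Omega$, so small that $d^2$ stays within $r_0/2$ of $[b^2,c^2]$.

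Fix an integer $D$. For $0\le s\le D$, let $\mathcal C_s$ be the curve at distance $r_0(2-s/D)$ from $[b^2,c^2]$. Define
\[
\|Y\|_s=\max_{0\le k\le s+1}D^{-k}\max\sup_{\mathcal C_{s_1}\times\dots\times\mathcal C_{s_k}}|Y_k| ,
\]
where the inner maximum is over \emph{distinct} indices $s_1,\dots,s_k\in\{0,\dots,s\}$. We claim that there are $D_0$ and $\theta>0$ such that
\begin{equation}\label{contr}
\|(A_0+hA_1)Y\|_s\le\tfrac12\|Y\|_{s+1}\qquad\text{for }D\ge D_0,\ \ |h|\le\theta/D,\ \ 0\le s<D .
\end{equation}

Let $\|Y\|_{s+1}=1$, $1\le k\le s+1$ and $\zeta_l\in\mathcal C_{s_l}$. By the maximum principle, $\mathcal L$ is bounded in the supremum norm on each $\mathcal C_s$, uniformly in $s$ and $D$. So it suffices to estimate the terms in braces in the definitions of $A_0$ and $A_1$.

The functions $[pW_0]_-$ and $\mathcal NW_0$ are bounded. Thus $A_0$ contributes at most $C(D^{k-1}+kD^{k-2})\le CD^{k-1}$.

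In the first term of $A_1$, move the second copy of $\zeta_1$ to $\mathcal C_{s+1}$ by the maximum principle. This gives $CD^{k+1}$. In the second term take the loop $\mathcal C_{s+1}$, which gives $CD\cdot D^k$.

In the third term take the same loop. The point $\zeta_l$ is at distance $j_lr_0/D$ from it, where the $j_l=s+1-s_l$ are distinct positive integers. By the Cauchy--Schwarz inequality,
\[
\int_{\mathcal C_{s+1}}\frac{|\dd\eta|}{|\zeta_1-\eta|\,|\zeta_l-\eta|^2}\le CD^{1/2}\Bigl(\frac D{j_l}\Bigr)^{3/2}.
\]
The sum over $l$ is therefore at most $CD^2\cdot D^{k-1}$, with no factor $k$. Altogether the left side of \eqref{contr} is at most $C(D^{-1}+|h|D)$, which proves the claim.

Let $Q_D(h)$ be the component $k=1$ of $\sum_{i<D}(A_0+hA_1)^i\mathbf e$. By \eqref{contr}, $|Q_D|\le2D$ on $\mathcal C_0$ for $|h|\le\theta/D$. Each $A_0$ lowers the index $k$ by at least one, and each $A_1$ raises it by at most one. So a word with $j$ letters $A_1$ contributes only if its length is at most $2j+1$. Hence the coefficient of $h^j$ in $Q_D$ is $Y_1^{(j)}$ whenever $2j+2\le D$. Cauchy's estimate with $D=\max(2j+2,D_0)$ gives
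\begin{equation}\label{gev}
|Y_1^{(j)}|\le C^{j+1}j!\quad\text{on }\mathcal C_0 .
\end{equation}

Return to real parameters and take $D=\lfloor\theta_1t\rfloor$ with a small $\theta_1\le\theta/2$. On the curves $\mathcal C_s$ we always have $|W|\le Ct$. By \eqref{conc}, $|W|\le D$ there outside an event of probability $\e^{-\delta t^2}$. Hence $\|\mathbf Y\|_D\le2$. Also
\[
\|\mathbf b\|_D\le(Ct/D)^{D+1}\e^{-\delta_1t}\le\e^{-\delta_1t/2}
\]
if $\theta_1$ is small. Iterating \eqref{loop} $D$ times and using \eqref{contr}, we obtain $\mathbf Y_1=Q_D(1/t)+\OO(\e^{-\delta t})$ on $\mathcal C_0$.

Since $1/t\le\theta/(2D)$, the terms of $Q_D(1/t)$ of degree above $D/2-1$ add up to $\OO(D2^{-D/2})$. Together with \eqref{gev}, this yields
\begin{equation}\label{Y1}
\Bigl|\mathbf Y_1-\sum_{j<M}t^{-j}Y_1^{(j)}\Bigr|\le C^MM!\,t^{-M}\quad\text{on }\mathcal C_0,\qquad1\le M\le\delta t .
\end{equation}

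\subsection{Integration in $t$}
Keep $n$ and $\xi$ fixed. Then
\begin{gather*}
-\partial_t\ln Z_n=\mathbb E\sum V(\kappa_i)=t\int V\dd\sigma+\oint(24\xi-8\zeta)\mathbf Y_1\,\dd\zeta,\\
-\partial_t\ln\Lambda_n=t(\nu V(c)+\nu^2)+\alpha\nu .
\end{gather*}
By \eqref{Y1},
\begin{equation}\label{dt}
-\partial_t\ln\frac{Z_n}{\Lambda_n}=\sum_{j=0}^Mt^{1-j}e_j\Bigl(\frac nt,\xi\Bigr)+\OO(C^MM!\,t^{-M}).
\end{equation}
At $\nu=0$ we have $W_0=0$, so $A_0=0$. Also $A_1\mathbf e=0$. Hence $e_j(0,\xi)=0$ for all $j$.

Since $b^2>m\ge\xi$, the function $V$ is strictly decreasing on $[b,c]$. Laplace's method and the formula
\[
\frac1{n!}\int_{\mathbb R_+^n}\prod_{i<j}(s_i-s_j)^2\prod_is_i^\alpha\e^{-s_i}\dd s_i=\prod_{j=0}^{n-1}j!\,\Gamma(j+1+\alpha)
\]
show that $Z_n/\Lambda_n\to1$ as $t\to\infty$ with $n$ fixed. So, for every fixed $n$, the right side of \eqref{dt} contains no terms of order $1$ or $1/t$. This forces $e_0=\OO(\nu^3)$ and $e_1=\OO(\nu^2)$.

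The integrals \eqref{Fj} therefore converge and have the stated orders at $\nu=0$. By \eqref{gev} and the Schwarz lemma, $|F_j|\le C^{j+1}j!$. Now integrate \eqref{dt} from $t$ to $\infty$; the parameters stay in $\Omega$ along the way. This gives the estimate of Lemma~\ref{lemZ} for $M\ge2$. The case $M=1$ follows because $F_2$ is bounded.

\subsection{The functions $F_0$ and $F_1$}
We have $\partial_\nu\mathcal E=\int P\,\dd\omega=\ell$. At fixed $\nu>0$,
\[
t^{-2}\ln\Lambda_n\to\nu^2\ln\frac{\nu}{2c\gamma}-\frac32\nu^2-\nu V(c).
\]
Comparison with \eqref{conc} gives the formula for $F_0$.

Everything above also applies to the weight $w\e^f$, where $f$ is real-analytic on $[b,c]$. By \eqref{conc}, this change of weight adds $t\int f\dd\sigma+\mathrm o(t)$ to $\ln Z_n$. Hence it adds $\int f\dd\sigma-\nu f(c)$ to $F_1$. By \eqref{Fj}, $(\nu\partial_\nu-1)F_1=e_1$. By the definition of $Y_1^{(0)}$, we have $e_1+\alpha\nu=\int\vartheta\,(w'/w)\,\dd\sigma$, where $\vartheta(s)=\OO(c-s)$ does not depend on $w$. It follows that
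\[
\int\vartheta f'\,\dd\sigma=\int f\,\dd(\nu\omega-\sigma).
\]
Take $f=\ln w+\alpha\ln\frac{c+\epsilon-\kappa}{c-\kappa}$ and let $\epsilon\downarrow0$. This gives $e_1+\alpha\nu=(\nu\partial_\nu-1)\int\ln w\,\dd\sigma$.

Both sides of the second formula in \eqref{F01} thus solve the same differential equation, and they differ by a multiple of $\nu$. Both are $\mathrm o(\nu)$ as $\nu\to0$. For the right side this holds because, in the variable $s=\gamma(c-\kappa)/\nu$, the measure $\sigma/\nu$ tends to $\frac1{2\pi}\sqrt{(4-s)/s}\,\dd s$ on $[0,4]$, for which the mean of $\ln s$ is $-1$. So the two sides coincide, and Lemma~\ref{lemZ} is proved. \qed

\end{document}
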